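\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}
\title{An elementary approach to Noetherian intersections in the quadratic tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a regular local ring of dimension two. Heinzer and Olberding
characterized the Noetherian rings that arise by intersecting two-dimensional
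regular local overrings of $D$. We give a short proof of their theorem. Unique
factorization and the principal ideal theorem take the place of rational
singularities, complete ideals and desingularization.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Fix a regular local ring $D$ of dimension two, with field of fractions $F$.
The members of its quadratic tree $Q(D)$ are the two-dimensional regular local
rings that birationally dominate $D$. An intersection of members of $Q(D)$ is
always normal, but it can fail to be Noetherian \cite{HLO}. Heinzer and
Olberding \cite[Theorem~7.4]{HO} gave two descriptions of the Noetherian
intersections. They are the normal Noetherian overrings of $D$ whose maximal
ideals all have height two, and they are the intersections of sets of closed
points of nonsingular projective models over $D$. This note reproves that
result, as Theorem~\ref{main}, using only textbook material.

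The main task is to represent a normal Noetherian overring $R$ with height two
maximal ideals on a nonsingular model. In \cite[Theorem~7.2]{HO} it is first
shown that $R$ is flat over a finitely generated $D$-algebra. That step relies
on a finiteness theorem of Rees for integral closures \cite{Rees} and on
Lipman's results on rational singularities and their divisor class groups
\cite{Lip}. It places the local rings of $R$ on a normal projective model,
which is then desingularized by means of Zariski's theory of complete ideals
\cite[Theorem~5.2]{HO}. The later articles \cite{HLO,HLOT} build on these
results, and we know of no other proof.

Our argument never examines the singularities of $R$. Only finitely many height
one primes of $R$ contain the maximal ideal of $D$. In Section~\ref{models} we
blow up closed points until the corresponding valuation rings lie on the model.
Lemma~\ref{key} shows that if $\alpha$ is a point of this model and the
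compositum $R[\alpha]$ has dimension two, then $R\subseteq\alpha$. Every
localization of $R$ at a height one prime contains such a point $\alpha$, and
the representation of $R$ follows.

The simplification comes from this use of $R[\alpha]$; the other ingredients
are known. Writing a fraction in lowest terms to produce an exceptional divisor
is the classical proof of Zariski's Main Theorem over a factorial base; see
\cite[Lemma~II.9]{Bea} and \cite[III.9]{Mum}. The finite set of height one
primes above also appears in the proof of \cite[Theorem~7.2]{HO}, and our
implication (1)~$\Rightarrow$~(2) is essentially the one in \cite{HO}.
Lemma~\ref{blowup} is due to Abhyankar \cite[Proposition~3]{Ab}. For
Lemma~\ref{noeth}, the article \cite{HO} appeals to Heinzer's theorem on Krull
overrings \cite[Theorem~9]{Hei}; we use instead the argument of Mori and
Nishimura \cite{Nis}, \cite[Theorem~12.7]{Mat}. Both lemmas are proved here in
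full.

\section{Preliminaries}

Unexplained terminology follows \cite{Mat}. An \emph{overring} of a domain is a
ring between the domain and its field of fractions. We write $\m_S$ for the
maximal ideal of a local ring $S$, and $\kappa(\p)$ for the residue field at a
prime ideal $\p$.

\begin{notation}\label{not}
The following symbols keep their meaning throughout.
\begin{enumerate}[(1)]
\item $D$ is a regular local ring of dimension two, with maximal ideal $\m$,
residue field $k$ and field of fractions $F$.
\item $Q(D)$ is the set of two-dimensional regular local overrings of $D$ that
dominate $D$.\footnote{These are also the two-dimensional iterated quadratic
transforms of $D$ \cite[Theorem~3]{Ab}, but we do not need this.}
\item $\OO_\U=\bigcap_{\alpha\in\U}\alpha$ for a nonempty subset $\U$ of
$Q(D)$.
\end{enumerate}
\end{notation}

We freely use the principal ideal theorem, the factoriality of regular local
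rings, and the fact that a DVR has no overrings other than itself and its field
of fractions. We also need three standard results.

\begin{facts}\label{alg}
\leavevmode
\begin{enumerate}[(1)]
\item (Dimension inequality \cite[Theorem~15.5]{Mat}.) If $P$ is a prime ideal
of an overring of a Noetherian domain $A$ and $\p=P\cap A$, then
\[
\hgt P+\trdeg_{\kappa(\p)}\kappa(P)\le\hgt\p .
\]
In particular, overrings of $D$ have dimension at most two.

\item (Krull--Akizuki \cite[Theorem~11.7]{Mat}.) If $A$ is a one-dimensional
Noetherian domain and $K$ is a finite extension of its field of fractions, then
every ring between $A$ and $K$ is Noetherian.

\item (Krull domains \cite[Theorems~12.3, 12.4 and 12.6]{Mat}.) A domain $R$ is
\emph{Krull} if it is the intersection of a family of DVR overrings such that
each nonzero element of $R$ is a unit in all but finitely many of them. Normal
Noetherian domains are Krull. If $R$ is Krull, then $R_\p$ belongs to the family
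for every height one prime $\p$, and $R=\bigcap_{\hgt\p=1}R_\p$. Let $v_\p$ be
the normalized valuation of $R_\p$. For each $\p$ there is an element $z_\p$ of
the field of fractions with $v_\p(z_\p)=-1$ and $v_\q(z_\p)\ge0$ for all other
height one primes $\q$.
\end{enumerate}
\end{facts}

\section{Prime divisors on projective models}\label{models}

As in \cite[Chapter~VI, \S17]{ZS}, we regard a model as a set of local rings.
For an $\m$-primary ideal $J$ with nonzero generators $a_0,\dots,a_n$, the
\emph{projective model} $X=\Proj D[Jt]$ consists of the localizations at prime
ideals of the finitely many rings $D[J/a_i]$. It is \emph{nonsingular} if all
its members are regular. The basic properties of models and of blowing up are
as follows; see also \cite[\S8.1]{Liu}.

\begin{facts}\label{geo}
Let $X$ be a nonsingular projective model over $D$.
\begin{enumerate}[(1)]
\item Each valuation overring of $D$ dominates exactly one member of $X$, its
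\emph{center} on $X$.

\item The closed points of $X$ are its members of dimension two. They belong to
$Q(D)$, and their residue fields are finite over $k$. The other members of $X$
are DVRs or $F$.

\item The model $\Proj D[\m t]$ is nonsingular, and blowing up a closed point
$\alpha$ of $X$ gives another nonsingular projective model over
$D$.\footnote{To see that it is projective in the above sense, let
$X=\Proj D[Jt]$ and let $\mathcal I$ be the ideal sheaf of $\alpha$. For large
$n$, the sheaf $J^n\mathcal I$ is generated by its global sections. These form
an ideal $I\supseteq\m J^n$ of $D$, and the blowup is $\Proj D[IJt]$.}
The members of $X$ other than $\alpha$ are retained, while $\alpha$ is replaced
by local rings that dominate $\alpha$ and in which $\m_\alpha$ generates a
principal ideal.
\end{enumerate}
\end{facts}

\begin{lemma}\label{blowup}
Let $V_1,\dots,V_n$ be DVR overrings of $D$ that dominate $D$ and whose residue
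fields are not algebraic over $k$. Then some nonsingular projective model over
$D$ contains all the $V_i$.
\end{lemma}

\begin{proof}
Start from $\Proj D[\m t]$. A DVR on a model is retained when a closed point is
blown up, so we can treat the $V_i$ one after another. Let $V$ be one of them,
with normalized valuation $v$. Blow up the center of $V$ as long as this center
is a closed point. If the process stops, the center is a DVR contained in $V$,
and hence is $V$.

Suppose it never stops, and let $\alpha_0\subseteq\alpha_1\subseteq\cdots$ be
the successive centers. Pick a unit $u$ of $V$ whose residue is transcendental
over $k$. By Facts~\ref{geo}(2), $u$ lies in no $\alpha_j$. Among all
expressions $u=f/g$ with $f,g$ in some $\alpha_j$, choose one with $v(g)$ least.
Since $u\notin\alpha_j$, the element $g$ is a nonunit of $\alpha_j$. Thus
$v(f)=v(g)>0$, and $f,g\in\m_{\alpha_j}$. Write
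$\m_{\alpha_j}\alpha_{j+1}=s\alpha_{j+1}$. Then $f/s$ and $g/s$ lie in
$\alpha_{j+1}$ and $v(g/s)<v(g)$, contrary to the choice of $g$.
\end{proof}

\section{Noetherian intersections in $Q(D)$}

The next lemma is the central step. We write $R[\alpha]$ for the subring of $F$
generated by $R$ and $\alpha$.

\begin{lemma}\label{key}
Let $R$ be a normal Noetherian overring of $D$. Let $X$ be a nonsingular
projective model over $D$ that contains $R_\q$ for every height one prime $\q$
of $R$ with $\m\subseteq\q$. If $\alpha\in X$ and $\dim R[\alpha]=2$, then
$\alpha$ is a closed point of $X$ and $R\subseteq\alpha$.
\end{lemma}

\begin{proof}
The ring $B=R[\alpha]$ is a localization of a finitely generated $R$-algebra,
so it is Noetherian. Let $N$ be a prime of $B$ of height two. By the dimension
inequality, $N\cap\alpha$ has height two. Hence $\alpha$ is a closed point and
$N\cap\alpha=\m_\alpha$.

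Suppose that $r\in R\setminus\alpha$, and write $r=f/g$ with $f,g$ coprime in
the factorial ring $\alpha$. Then $0\ne g\in\m_\alpha\subseteq N$, so the
principal ideal theorem gives a height one prime $P\subsetneq N$ of $B$ with
$g\in P$. Also $f=rg\in P$. No height one prime of $\alpha$ contains both $f$
and $g$, and therefore $P\cap\alpha=\m_\alpha$.

Put $\q=P\cap R$, so that $\m\subseteq\q$. The domain $B/P$ is generated over
$R/\q$ by the field $\alpha/\m_\alpha$, which is algebraic over
$k\subseteq R/\q$. Hence $B/P$ is integral over $R/\q$. Since $P\subsetneq N$,
the ring $B/P$ is not a field, so neither is $R/\q$. Thus $\q$ is nonzero and
not maximal, and $\hgt\q=1$ because $\dim R\le2$.

Now $R_\q$ is a DVR and $R_\q\subseteq B_P\ne F$, so $R_\q=B_P$. This valuation
ring dominates $\alpha$, and by hypothesis it is itself a member of $X$.
Uniqueness of the center gives $\alpha=R_\q$, which contradicts $\dim\alpha=2$.
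\end{proof}

\begin{lemma}\label{noeth}
If $\U$ is a nonempty set of closed points of a nonsingular projective model
$X$ over $D$, then $R=\OO_\U$ is Noetherian.
\end{lemma}

\begin{proof}
Each $\alpha\in\U$ is the intersection of its localizations at height one
primes, and these are DVRs on $X$. Since $X$ has finitely many Noetherian affine
charts, a nonzero element of $F$ is a unit in all but finitely many DVRs on $X$.
So $R$ is a Krull domain, and $R_\p\in X$ for every height one prime $\p$ of
$R$, by Facts~\ref{alg}(3).

Fix such a prime $\p$. We claim that $R/\p$ is Noetherian. The prime $\p\cap D$
is nonzero, and $\kappa(\p)$ is a finitely generated field extension of
$\kappa(\p\cap D)$ because $R_\p\in X$. We apply the dimension inequality in two
cases.
\begin{enumerate}[(a)]
\item If $\hgt(\p\cap D)=1$, the extension is finite. The claim follows from
Krull--Akizuki for $D/(\p\cap D)$.
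\item If $\p\cap D=\m$, then $\trdeg_k\kappa(\p)\le1$. Either $R/\p$ is
algebraic over $k$ and so is a field, or it contains an element $u$
transcendental over $k$. In the second case $\kappa(\p)$ is finite over $k(u)$,
and the claim follows from Krull--Akizuki for $k[u]$.
\end{enumerate}

For $j\ge0$ let $\p^{(j)}=\{r\in R: v_\p(r)\ge j\}$. Multiplication by
$z_\p^{\,j}$ maps $\p^{(j)}$ into $R$ and induces an injective $R$-linear map
$\p^{(j)}/\p^{(j+1)}\to R/\p$. By the claim and induction on $j$, every
$R/\p^{(j)}$ is a Noetherian $R$-module.

Finally, let $I$ be a nonzero ideal of $R$ and take $0\ne g\in I$. The ideal
$gR$ is the intersection of the finitely many ideals $\p^{(v_\p(g))}$ with
$v_\p(g)>0$. Hence $R/gR$ embeds in a finite direct sum of Noetherian
$R$-modules. Therefore $I/gR$ is finitely generated, and so is $I$.
\end{proof}

\begin{theorem}[Heinzer--Olberding]\label{main}
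With Notation~\ref{not}, these three conditions on an overring $R$ of $D$ are
equivalent.\footnote{The requirement $\U\ne\emptyset$ is implicit in \cite{HO}.
The empty intersection is $F$, which does not satisfy (2).}
\begin{enumerate}[(1)]
\item $R$ is Noetherian, and $R=\OO_\U$ for some nonempty $\U\subseteq Q(D)$.
\item $R$ is normal and Noetherian, and all its maximal ideals have height two.
\item $R=\OO_\U$ for some nonempty set $\U$ of closed points of a nonsingular
projective model over $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): The ring $R$ is an intersection of normal domains, so it
is normal. Also $R\ne F$ and $\dim R\le2$. Suppose that a maximal ideal $\n$ has
height one. The element $z=z_\n$ of Facts~\ref{alg}(3) satisfies
$z\n\subseteq R$ and $z\notin R$. Choose $\alpha\in\U$ with $z\notin\alpha$.
Since $z\n\alpha\subseteq\alpha$, we have $\n\alpha\ne\alpha$, and so
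$\m_\alpha\cap R=\n$. Then the two-dimensional ring $\alpha$ is an overring of
the DVR $R_\n$, which is impossible.

(2) $\Rightarrow$ (3): Since $R$ is Noetherian, only finitely many height one
primes $\q$ of $R$ contain $\m$. None of them is maximal, so each $R/\q$ is a
domain that contains $k$ and is not a field. Such a domain is not algebraic over
$k$. By Lemma~\ref{blowup}, some nonsingular projective model $X$ contains all
these rings $R_\q$. Let $\U$ be the set of closed points of $X$ that contain
$R$.

Let $\p$ be any height one prime of $R$, and choose a maximal ideal
$\n\supsetneq\p$. Take a valuation ring of $\kappa(\p)$ that dominates
$(R/\p)_{\n/\p}$, and let $W$ be its preimage in $R_\p$. Then $W$ is a valuation
overring of $R$ with $\p R_\p\subseteq\m_W$ and $\m_W\cap R=\n$. If $\alpha$ is
the center of $W$ on $X$, then
\[
R[\alpha]\subseteq W\subseteq R_\p .
\]
The primes $\p R_\p\cap R[\alpha]\subseteq\m_W\cap R[\alpha]$ lie over $\p$ and
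$\n$, so they are nonzero and distinct. Thus $\dim R[\alpha]=2$, and
Lemma~\ref{key} gives $\alpha\in\U$.

Every $R_\p$ with $\hgt\p=1$ therefore contains a member of $\U$. In particular
$\U\ne\emptyset$, and
\[
R\subseteq\OO_\U\subseteq\bigcap_{\hgt\p=1}R_\p=R .
\]

(3) $\Rightarrow$ (1): This is Lemma~\ref{noeth}, together with
Facts~\ref{geo}(2).
\end{proof}

The proof also tells us which model to take. We illustrate this with the double
point of \cite[Example~7.6]{HO}.

\begin{example}
Let $\m=(x,y)D$, $u=y^2/x$ and $R=D[u]_{(x,y,u)}$. Since
$R/\m R\cong k[u]_{(u)}$, the only height one prime containing $\m$ is
$\q=\m R$, and $v_\q(x)=2v_\q(y)$. The center of $R_\q$ on $\Proj D[\m t]$ is
the closed point $\gamma=D[x/y]_{(y,\,x/y)}$. After $\gamma$ is blown up, the
center contains $u=y/(x/y)$, whose residue is transcendental over $k$, so the
center is no longer closed. Hence $R$ is the intersection of the closed points
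that contain it on the model obtained by these two blowups.
\end{example}

\end{document}
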